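\documentclass[10pt]{amsart}

\usepackage{enumerate}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Myers--Steenrod problem]{On the Myers--Steenrod problem\\ for Banach--Finsler manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 46B04; Secondary 58B20, 46B40.}

\keywords{Myers--Steenrod theorem; Banach--Finsler manifold; isometry; Thompson metric}


\begin{abstract}
The Myers--Steenrod problem asks whether a surjective isometry between Finsler manifolds modeled on arbitrary Banach spaces is differentiable.
We prove that it is of class $C^1$ if the Finsler structures are Dini continuous, and of class $C^{k+1,\alpha}$ if they are of class $C^{k,\alpha}$.
The Dini condition is sharp.
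As an application, we determine the surjective Thompson isometries between the cones of arbitrary complete order unit spaces.
\end{abstract}

\maketitle
\thispagestyle{empty}

Myers and Steenrod \cite{MS} proved in 1939 that a distance-preserving bijection between Riemannian manifolds is differentiable.
Jaramillo, Jim\'enez-Sevilla and S\'anchez-Gonz\'alez \cite{JJS} point out that no such theorem is known for Finsler manifolds modeled on general Banach spaces.
The problem is the following.
\begin{quote}
Let $f\colon M\to N$ be a distance-preserving bijection between Finsler manifolds modeled on Banach spaces.
If the Finsler structures are sufficiently regular, is $f$ a diffeomorphism? How smooth is it?
\end{quote}

We first make the terms precise.
The letters $X,Y,Z$ stand for real Banach spaces, and $B(x,r)$ is the open ball with center $x$ and radius $r$.
A mapping between metric spaces is an \emph{isometry} if it preserves distances.
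It is \emph{$L$-bi-Lipschitz} if it multiplies each distance by a factor between $L^{-1}$ and $L$.
Derivatives are Fr\'echet derivatives, $k\geq 0$ is an integer, and $0<\alpha\leq 1$.
A mapping is of class $C^{k,\alpha}$ if its $k$-th derivative exists and is locally $\alpha$-H\"older.

Following Palais \cite{P}, a \emph{Finsler manifold} is a connected regular $C^\infty$ Banach manifold with a norm $\|\cdot\|_x$ on each tangent space, subject to the following condition.
In every chart $U\subset X$, these norms are equivalent to the norm of $X$, and $\|v\|_{x'}/\|v\|_x\to 1$ uniformly in $v\neq 0$ as $x'\to x$.
The infimum of the lengths of piecewise $C^1$ paths gives a metric $d$ that induces the topology.

A \emph{Dini modulus} is a nondecreasing function $\omega\geq 0$ with $\int_0^1\omega(t)t^{-1}dt<\infty$.
A Finsler manifold is of \emph{Dini class} if every point lies in a chart $U\subset X$ where
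\[
\|v\|_{x'}\leq (1+\omega(\|x-x'\|))\|v\|_x\qquad (x,x'\in U,\ v\in X)
\]
for some Dini modulus $\omega$.
It is of \emph{class $C^{0,\alpha}$} if one can take $\omega(t)=Ct^\alpha$.
For $k\geq 1$, it is of \emph{class $C^{k,\alpha}$} if every point lies in a chart where $F(x,v):=\|v\|_x$ satisfies one of the following, for some equivalent norm $\|\cdot\|$ on $X$.
\begin{enumerate}[(a)]
\item The derivatives of $F$ of order at most $k$ exist, and are bounded and $\alpha$-H\"older, on $U\times\{v\mid 1/2<\|v\|<2\}$.
\item $F(x,v)=\|A(x)v\|$ for a mapping $A\colon U\to \mathrm{GL}(X)$ of class $C^{k,\alpha}$.
\end{enumerate}
In finite dimensions, (a) is the usual condition.
Condition (b) requires no smoothness of the norm. It holds for all $k$ for every left-invariant Finsler structure on a Banach--Lie group.

The finite-dimensional case of the problem was solved by Brickell \cite{B} and Deng and Hou \cite{DH}, and with optimal regularity by Matveev and Troyanov \cite{MT}.
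Infinite-dimensional Riemannian manifolds were treated by Garrido, Jaramillo and Rangel \cite{GJR}.
These proofs depend on geodesic or distance coordinates, or on averaging over the unit ball, and such tools are missing in a general Banach space.
In \cite{JJS}, weakly smooth isometries are obtained from isomorphisms of algebras of smooth functions.
In this note we solve the problem with no restriction on the model spaces (Theorem \ref{main}).
We then extend Walsh's description of Thompson isometries to infinite dimensions (Theorem \ref{thompson}).
Remark \ref{r} shows that the Dini condition cannot be weakened, nor replaced by smoothness of $F$ off the zero section.

Our plan comes from Mori's solution \cite{Mo} of the separable case of Problem 155 of the Scottish Book.
He runs the midpoint argument of Mazur and Ulam inside a ball, finds an interior point of the image by the Baire Category Theorem, and spreads the conclusion by connectedness.
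On a Finsler manifold, an isometry is only close to an isometry of norms at small scales, so we need versions of these steps that tolerate errors.
The first lemma is such a version of the midpoint argument.
Estimates of this kind are due to Gevirtz \cite{G} and Vestfrid \cite{Ve}.
The proof below adapts the reflection argument of V\"ais\"al\"a \cite{Va}.

\begin{lemma}\label{l1}
Let $1\leq L\leq 3/2$, and let $g\colon B(0,r)\to Y$ be an $L$-bi-Lipschitz mapping from a ball of $X$ onto an open set.
Then
\[
\|g(h)+g(-h)-2g(0)\|\leq 72(L-1)\|h\|\qquad(\|h\|<r/9).
\]
\end{lemma}
\begin{proof}
We may assume $g(0)=0$ and $L>1$.
By completeness, the image of $g$ meets $B(0,r/L)$ in a relatively closed set. Being open, it contains this ball.
Define $\sigma(x):=g^{-1}(g(h)+g(-h)-g(x))$ wherever this makes sense.
Then $\sigma$ is an $L^2$-bi-Lipschitz involution of its domain, and $\sigma(-h)=h$.
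The domain contains every $x$ with $\|x+h\|\leq 3\|h\|$, because for such $x$ we have $\|g(h)+g(-h)-g(x)\|\leq 4L\|h\|<r/L$.

Let $m$ be the largest number in $\{1,2,4,\dots\}$ with $L^{2m}\leq 3$.
Set $x_0:=0$ and $x_{j+1}:=\sigma(-x_j)$ for $0\leq j<m$.
By induction, these points are defined and satisfy $\|x_j-h\|\leq L^{2j}\|h\|\leq 3\|h\|$.
Set $x_{-j}:=-x_j$.
Since $\sigma$ is an involution, $x_{j+1}=\sigma(-x_j)$ holds for all $-m\leq j<m$.
Shifting both indices $j$ times, we obtain
\[
\|x_{2j}\|=\|x_{2j}-x_0\|\geq L^{-2j}\|x_j-x_{-j}\|=2L^{-2j}\|x_j\|\qquad(0<2j\leq m).
\]
Using this for $j=1,2,4,\dots,m/2$ gives $4\|h\|\geq\|x_m\|\geq mL^{-2m}\|x_1\|\geq m\|x_1\|/3$.
Hence $\|g(h)+g(-h)\|=\|g(x_1)\|\leq 18\|h\|/m$.
Finally, $L^{4m}>3$ implies $1/m<4\log L\leq 4(L-1)$.
\end{proof}

We also need the linearized form of this estimate.
A \emph{norming pair} consists of a unit vector $v$ and a functional $\delta$ with $\|\delta\|=\delta(v)=1$.

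\begin{lemma}\label{l2}
Choose a norming pair $(v,\delta_v)$ for each unit vector $v\in X$.
Let $V\colon B(0,r)\to X$ be a $C^1$ mapping with bounded derivative such that $|\delta_v(DV(z)v)|\leq\varepsilon$ for all $z$ and $v$.
Then
\[
\|V(z)+V(-z)-2V(0)\|\leq 72\varepsilon\|z\|\qquad(\|z\|<r/9).
\]
\end{lemma}
\begin{proof}
Let $K$ be a bound for $\|DV\|$, and let $t>0$ be small.
Given $z,z'$, let $T$ be the average of $DV$ over the segment between them, so that $V(z)-V(z')=T(z-z')$.
Applying the functionals $\delta_v$, we get $\|(I\pm tT)w\|\geq(1-t\varepsilon)\|w\|$ for all $w\in X$.
Therefore
\[
(1-t\varepsilon)\|(I+tT)w\|\leq\|(I-t^2T^2)w\|\leq(1+t^2K^2)\|w\|.
\]
Thus $z\mapsto z+tV(z)$ is $L$-bi-Lipschitz with $L=(1+t^2K^2)/(1-t\varepsilon)$.
Its image is open by the contraction principle.
Apply Lemma \ref{l1}, divide by $t$, and let $t\to0$.
\end{proof}

The next lemma plays the role of \cite[Lemma 2]{Mo}: a single interior point of the image is enough.
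We use Figiel's theorem \cite{F}.
It says that for an isometry $G\colon X\to Y$ with $G(0)=0$, there is a linear contraction $T$ from the closed linear span of $G(X)$ to $X$ with $T\circ G=\mathrm{id}$.
The use of this theorem to deduce surjectivity from coarse density is known, see \cite{FSV}.

\begin{lemma}\label{l3}
There is a universal constant $L_0>1$ with the following property.
If $U\subset X$ is open and connected, $g\colon U\to Y$ is $L_0$-bi-Lipschitz, and $g(U)$ has nonempty interior, then $g(U)$ is open.
\end{lemma}
\begin{proof}
For $x\in U$ and $r>0$, set
\[
\theta(x,r):=r^{-1}\sup\{\dist(y,g(U))\mid \|y-g(x)\|\leq r\}.
\]
We claim that there is a positive integer $n$ such that $\theta(x,r)\neq1/4$ whenever $g$ is $(1+1/n)$-bi-Lipschitz and $B(x,nr)\subset U$.

Suppose not.
After translating and rescaling, we get $(1+1/n)$-bi-Lipschitz mappings $g_n\colon U_n\to Y_n$ with $B(0,n)\subset U_n\subset X_n$, $g_n(0)=0$ and $\sup_{\|y\|\leq1}\dist(y,g_n(U_n))=1/4$.
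They induce an isometry $G\colon\widetilde X\to\widetilde Y$ between the ultraproducts of $(X_n)$ and $(Y_n)$ along a free ultrafilter.
A point of $U_n$ whose image is within distance $1$ of the unit ball has norm at most $4$.
It follows that
\begin{equation}\label{e:quarter}
\sup\nolimits_{\|y\|\leq1}\dist(y,G(\widetilde X))=1/4.
\end{equation}
By the Riesz lemma, $G(\widetilde X)$ spans a dense subspace. So Figiel's operator $T$ is defined on all of $\widetilde Y$.
If $\|y\|=1$ and $Ty=0$, then $\|y-G(x)\|\geq\max\{\|x\|,1-\|x\|\}\geq1/2$ for all $x$, contrary to \eqref{e:quarter}.
Thus $T$ is injective, and $G(Ty)=y$ for every $y$.
This again contradicts \eqref{e:quarter}, and the claim is proved.

Set $L_0:=1+1/n$.
The function $\theta$ is continuous on the connected set $\{(x,r)\mid B(x,nr)\subset U\}$, where it omits the value $1/4$.
It vanishes if $g(x)$ is an interior point of $g(U)$ and $r$ is small.
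Hence $\theta<1/4$ on this whole set.
Now let $B(x_0,(n+4)r)\subset U$ and $\|y-g(x_0)\|\leq r$.
We can successively choose $x_j\in U$ with $\|y-g(x_j)\|\leq4^{-j}r$.
Indeed, such points satisfy $\|x_{j+1}-x_j\|\leq\frac52 4^{-j}r$, so they stay in $B(x_0,4r)$, and $\theta(x_j,4^{-j}r)<1/4$ allows the next choice.
They converge to a point of $U$ that is mapped to $y$.
\end{proof}

The remaining two lemmas are elementary calculus. The first is a classical criterion of Zygmund type.

\begin{lemma}\label{l4}
Let $U\subset X$ be an open ball and $\omega$ a Dini modulus.
If a continuous mapping $G\colon U\to Z$ satisfies
\[
\|G(x+h)+G(x-h)-2G(x)\|\leq\|h\|\,\omega(\|h\|)\qquad(x\pm h\in U),
\]
then $G$ is of class $C^1$.
If $\omega(t)=Ct^\alpha$, then $G$ is of class $C^{1,\alpha}$.
\end{lemma}
\begin{proof}
The function $\omega_1(t):=\sum_{n\geq1}\omega(2^{-n}t)$ tends to $0$ as $t\to0$.
Consecutive terms of the sequence $2^n(G(x+2^{-n}h)-G(x))$ differ by at most $\|h\|\omega(2^{-n-1}\|h\|)$.
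So this sequence has a limit $A_xh$, and
\[
\|G(x+h)-G(x)-A_xh\|\leq\|h\|\,\omega_1(\|h\|)\qquad(x,x+h\in U).
\]
Clearly $A_x(2h)=2A_xh$.
The assumption, applied to the points $x+2^{-n}h$, $x+2^{-n}h'$ and their midpoint, gives $A_xh+A_xh'=A_x(h+h')$.
Since $A_x$ is bounded near $0$, it is a bounded linear operator, and $A_x=DG(x)$.
Let $t=\|x-x'\|=\|h\|$ be small.
Expanding $G(x'+h)-G(x')$ both at $x$ and at $x'$, we find $\|A_x-A_{x'}\|\leq4\omega_1(2t)$.
\end{proof}

\begin{lemma}\label{l5}
Let $E$ be a Banach space, $U\subset X$ an open set, and $m\geq0$ an integer.
Let $S\colon U\to\mathcal L(E,Z)$ and $R\colon U\to Z$ be of class $C^{m,\alpha}$, and assume that the operators $S(x)$ are uniformly bounded below.
If $H\colon U\to E$ satisfies $S(x)H(x)=R(x)$ for all $x$, then $H$ is of class $C^{m,\alpha}$.
\end{lemma}
\begin{proof}
The mapping $H$ is locally bounded, and
\[
S(x)(H(x+h)-H(x))=R(x+h)-R(x)-(S(x+h)-S(x))H(x+h).
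\]
This settles the case $m=0$.
If $m\geq1$, then $H$ is continuous, and the right-hand side is $DR(x)h-(DS(x)h)H(x)+o(\|h\|)$.
The linear term lies in the range of $S(x)$, because this range is closed.
Hence $H$ is differentiable, with $S(x)DH(x)h=DR(x)h-(DS(x)h)H(x)$.
This is an equation of the same type for $DH$, and we conclude by induction on $m$.
\end{proof}

We come to the main theorem. It also covers mappings that are isometric only locally, as in Problem 155.

\begin{theorem}\label{main}
Let $M,N$ be Finsler manifolds of Dini class.
Let $f\colon M\to N$ be a mapping that is an isometry on some neighborhood of each point.
Assume one of the following.
\begin{enumerate}[{\rm (i)}]
\item There is an open set $W\subset M$ on which $f$ is an isometry and such that $f(W)$ has nonempty interior. (This holds for every surjective isometry.)
\item $M$ is separable and $f$ is surjective.
\end{enumerate}
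Then $f$ is a local $C^1$ diffeomorphism, and its derivative at each point is a surjective linear isometry of the tangent spaces.
If $M$ and $N$ are of class $C^{k,\alpha}$, then $f$ is of class $C^{k+1,\alpha}$.
\end{theorem}
\begin{proof}
We work in charts $U\subset X$ and $U'\subset Y$ around a point $x_0$ and its image. We take $U$ to be a ball and shrink it when necessary.
Let $\omega$ be a Dini modulus that serves for both charts.
Constants $C$, and those implicit in $O(\cdot)$, depend only on $f$ and the charts.

Let $x$ be near $x_0$, let $r$ be small, and let $y,z\in B(x,r)$.
A path from $y$ to $z$ that is not longer than the segment stays in $B(x,Cr)$.
Comparing lengths with those for the fixed norm $\|\cdot\|_x$, we see that $d(y,z)/\|y-z\|_x$ lies between $(1+\omega(Cr))^{-1}$ and $1+\omega(Cr)$.
The same holds in $N$. Therefore
\begin{equation}\label{e:bilip}
f\colon (B(x,r),\|\cdot\|_x)\to(Y,\|\cdot\|_{f(x)})\ \text{ is $(1+C\omega(Cr))$-bi-Lipschitz.}
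\end{equation}

\smallskip
\emph{Step 1: $f$ is open.}
Assume (ii).
By the Lindel\"of property, $M$ is covered by countably many small closed chart balls, each contained in an open set on which $f$ is an isometry.
These balls are complete for $d$, so their images are closed.
Since $N$ is a Baire space, one of the images has nonempty interior. Thus (ii) implies (i).

Let $\Omega$ be the open set of points having an open neighborhood that $f$ maps isometrically onto an open set.
By (i), $\Omega$ is nonempty.
Let $x_0$ lie in its closure.
By \eqref{e:bilip}, $f$ is $L_0$-bi-Lipschitz on a small ball around $x_0$, for the norms $\|\cdot\|_{x_0}$ and $\|\cdot\|_{f(x_0)}$.
This ball meets $\Omega$, so its image has an interior point.
Lemma \ref{l3} gives $x_0\in\Omega$.
Since $M$ is connected, $\Omega=M$.

\smallskip
\emph{Step 2: $f$ is of class $C^1$.}
Apply Lemma \ref{l1} with the norms in \eqref{e:bilip} to the $\|\cdot\|_x$-ball of radius $10\|h\|_x$ around $x$.
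This yields
\[
\|f(x+h)+f(x-h)-2f(x)\|\leq C\|h\|\,\omega(C\|h\|).
\]
By Lemma \ref{l4}, $f$ is of class $C^1$, and of class $C^{1,\alpha}$ if $\omega(t)=Ct^\alpha$.
The same applies to the local inverses of $f$, so $P(x):=Df(x)$ is invertible.
Letting $r\to0$ in \eqref{e:bilip}, we get $\|P(x)v\|_{f(x)}=\|v\|_x$.

\smallskip
\emph{Step 3: the linearized equation.}
From now on, $M$ and $N$ are of class $C^{k,\alpha}$ with $k\geq1$.
They are then of class $C^{0,1}$, so $P$ and $P^{-1}$ are Lipschitz on $U$ by Step 2.
Let $\Lambda$ be the unit sphere of $X$.
For $\lambda\in\Lambda$, according as $U$ satisfies (a) or (b), set
\[
(v_\lambda(x),\delta_\lambda(x)):=(\lambda/F(x,\lambda),\ \partial_vF(x,\lambda))
\quad\text{or}\quad(A(x)^{-1}\lambda,\ \xi_\lambda\circ A(x)),
\]
where $(\lambda,\xi_\lambda)$ is a fixed norming pair for $\|\cdot\|$.
These are norming pairs for $\|\cdot\|_x$, and $\lambda\mapsto v_\lambda(x)$ is a bijection onto the unit sphere of $\|\cdot\|_x$.
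Moreover, $v_\lambda$ is of class $C^{k,\alpha}$ and $\delta_\lambda$ is of class $C^{k-1,\alpha}$.
Here and below, all bounds are uniform in $\lambda$.

Let $F'$ and $A'$ be the data of the chart $U'$.
According as $U'$ satisfies (a) or (b), define $\Gamma(y,u,\eta)\in Y^*$ by
\[
\Gamma(y,u,\eta)h:=\partial_yF'(y,u)h\quad\text{or}\quad\eta\big(A'(y)^{-1}(DA'(y)h)u\big).
\]
Then $\Gamma$ is of class $C^{k-1,\alpha}$ and is affine in $\eta$.
If $(u,\eta)$ is a norming pair for $\|\cdot\|_y$ and $h,z$ are small, then
\begin{equation}\label{e:sub}
F'(y+h,u+z)\geq1+\Gamma(y,u,\eta)h+\eta(z)-C(\|h\|+\|z\|)^{1+\alpha}.
\end{equation}
In case (a) this is Taylor's formula, because $\eta=\partial_uF'(y,u)$.
In case (b), apply the norm-one functional $\eta\circ A'(y)^{-1}$ to $A'(y+h)(u+z)$ and expand.

Set
\[
u_\lambda(x):=P(x)v_\lambda(x),\quad\eta_\lambda(x):=\delta_\lambda(x)P(x)^{-1},\quad\gamma_\lambda(x):=\Gamma(f(x),u_\lambda(x),\eta_\lambda(x)).
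\]
Then $(u_\lambda(x),\eta_\lambda(x))$ is a norming pair for $\|\cdot\|_{f(x)}$.
The mapping $u_\lambda$ is Lipschitz, and $\eta_\lambda,\gamma_\lambda$ are $\alpha$-H\"older.
Since $F'(f(x'),u_\lambda(x'))=1$, inequality \eqref{e:sub} shows that
\[
\Delta(x,x'):=\gamma_\lambda(x)(f(x')-f(x))+\eta_\lambda(x)(u_\lambda(x')-u_\lambda(x))\leq C\|x'-x\|^{1+\alpha}.
\]
On the other hand, $\Delta(x,x')+\Delta(x',x)=O(\|x'-x\|^{1+\alpha})$ by the H\"older continuity of $\gamma_\lambda$ and $\eta_\lambda$.
Hence $\Delta(x,x')=O(\|x'-x\|^{1+\alpha})$.
Expanding $f$ and $v_\lambda$ to first order, we arrive at
\begin{equation}\label{e:lin}
\eta_\lambda(x)\big((P(x+h)-P(x))v_\lambda(x)\big)=R_\lambda(x)h+O(\|h\|^{1+\alpha}),
\end{equation}
where $R_\lambda(x):=-\gamma_\lambda(x)P(x)-\delta_\lambda(x)Dv_\lambda(x)$ is $\alpha$-H\"older.

\smallskip
\emph{Step 4: $f$ is of class $C^{2,\alpha}$.}
Fix $x$, a small $r>0$, and $h$ with $\|h\|\leq r$.
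For $\|z\|<r$, set
\[
V(z):=P(x)^{-1}\big(f(x+z+h)-f(x+z)-(P(x+h)-P(x))z\big).
\]
Then $\delta_\lambda(x)(DV(z)v_\lambda(x))$ is equal to
\[
\eta_\lambda(x)\big((P(x+z+h)-P(x+z))v_\lambda(x)\big)-\eta_\lambda(x)\big((P(x+h)-P(x))v_\lambda(x)\big).
\]
In the first term, we replace $\eta_\lambda(x),v_\lambda(x)$ by $\eta_\lambda(x+z),v_\lambda(x+z)$.
The error is $O(r^\alpha\|h\|)$, since $P$ is Lipschitz.
Now \eqref{e:lin} gives
\[
\delta_\lambda(x)(DV(z)v_\lambda(x))=(R_\lambda(x+z)-R_\lambda(x))h+O(r^\alpha\|h\|)=O(r^\alpha\|h\|).
\]
Lemma \ref{l2}, for the norm $\|\cdot\|_x$, shows that $\|V(z)+V(-z)-2V(0)\|\leq Cr^\alpha\|h\|\|z\|$ for $\|z\|\leq r/C$.
Take $r=C\|z\|$, replace $h$ by $th$, divide by $t$, and let $t\to0$.
We obtain
\[
\|P(x+z)+P(x-z)-2P(x)\|\leq C\|z\|^{1+\alpha}.
\]
By Lemma \ref{l4}, $P$ is of class $C^{1,\alpha}$.

\smallskip
\emph{Step 5: higher derivatives.}
Let $E$ be the space of bounded symmetric bilinear mappings $X\times X\to Y$.
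Define $S(x)\colon E\to\ell_\infty(\Lambda,X^*)$ by
\[
S(x)H:=\big(\eta_\lambda(x)\circ H(v_\lambda(x),\cdot\,)\big)_{\lambda\in\Lambda}.
\]
Lemma \ref{l2}, applied to $V(z)=P(x)^{-1}H(z,z)$ on the unit ball of $\|\cdot\|_x$, gives $\|H(z,z)\|\leq C\|S(x)H\|\|z\|^2$.
By polarization, the operators $S(x)$ are uniformly bounded below.
By \eqref{e:lin}, we have $S(x)D^2f(x)=R(x):=(R_\lambda(x))_{\lambda\in\Lambda}$.

Suppose that $f$ is of class $C^{j,\alpha}$ with $2\leq j\leq k$.
Then $u_\lambda$, $\eta_\lambda$, $\gamma_\lambda$ and $R_\lambda$ are of class $C^{j-1,\alpha}$ with bounds independent of $\lambda$.
So $S$ and $R$ are of class $C^{j-1,\alpha}$.
By Lemma \ref{l5}, so is $D^2f$, that is, $f$ is of class $C^{j+1,\alpha}$.
Induction on $j$ completes the proof.
\end{proof}

We turn to an application in which the tangent norms are in general neither smooth nor strictly convex.
Let $V$ be a complete order unit space, and let $\mathcal C$ be the interior of its positive cone.
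The \emph{Thompson metric} on $\mathcal C$ is
\[
d(x,y):=\inf\{t>0\mid e^{-t}x\leq y\leq e^tx\}.
\]
By Nussbaum \cite{N}, it is the Finsler distance of the norms $\|v\|_x:=\inf\{t>0\mid -tx\leq v\leq tx\}$.
This structure is of class $C^{0,1}$, because $x'\leq(1+\|x'-x\|_x)x$.

The surjective Thompson isometries were determined by Walsh \cite{W} in finite dimensions, by Hatori and Moln\'ar \cite{HM} for C$^*$-algebras, and by Lemmens, Roelands and Wortel \cite{LRW} for JB-algebras.
We show that Walsh's description holds in general.
A bijection $g$ between two such open cones is \emph{gauge-reversing} if $g$ and $g^{-1}$ reverse the order and $g(tx)=t^{-1}g(x)$ for $t>0$.
A direct sum $V=V_1\oplus V_2$ is an \emph{order direct sum} if both projections are positive. A summand may be zero.
We use the theorem of Noll and Sch\"affer \cite{NS,Sc} that an order isomorphism between such open cones that is homogeneous of degree one extends to a linear order isomorphism.

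\begin{theorem}\label{thompson}
Let $V,V'$ be complete order unit spaces, and let $f\colon\mathcal C\to\mathcal C'$ be a surjective Thompson isometry between the interiors of their cones.
Then there are order direct sums $V=V_1\oplus V_2$ and $V'=V_1'\oplus V_2'$ such that
\[
f(x_1+x_2)=Tx_1+g(x_2),
\]
where $T\colon V_1\to V_1'$ is a linear order isomorphism and $g$ is a gauge-reversing bijection between the open cones of $V_2$ and $V_2'$.
\end{theorem}
\begin{proof}
Let $\mathcal E$ be the set of nonzero functionals on extreme rays of the dual cone of $V$, and define $\mathcal E'$ in the same way.
For $x\in\mathcal C$, set $K_x:=\{\varphi\in V^*\mid\varphi\geq0,\ \varphi(x)=1\}$.
Recall that the dual unit ball of $\|\cdot\|_x$ is the convex hull of $K_x\cup-K_x$, and that its extreme points are the $\pm\varphi$ with $\varphi\in K_x\cap\mathcal E$.
By the Krein--Milman theorem, $\mathcal E$ separates the points of $V$ and determines its order.

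By Theorem \ref{main}, $f$ is a $C^1$ diffeomorphism and each $Df(x)$ is a linear isometry.
Let $\varphi'\in\mathcal E'$ and $b:=\log(\varphi'\circ f)$.
Then $Db(x)=\varphi'\circ Df(x)/\varphi'(f(x))$ is an extreme point of the dual unit ball of $\|\cdot\|_x$.
In particular, $Db(x)x=\pm1$.
By continuity, this sign depends only on $\varphi'$.
We split $\mathcal E'=\mathcal E_1'\sqcup\mathcal E_2'$ according as the sign is $+$ or $-$.
Using $f^{-1}$, we split $\mathcal E=\mathcal E_1\sqcup\mathcal E_2$ likewise.
Thus for every $x$, the adjoint of $Df(x)$ maps $\mathcal E_1'$ onto $\mathcal E_1$ and $\mathcal E_2'$ onto $-\mathcal E_2$.

Fix $x$ and set $y:=f^{-1}(2f(x))$.
For $\varphi'$ and $b$ as above, we have $b(y)-b(x)=\log2=d(x,y)$, while for all $x',y'\in\mathcal C$,
\[
b(y')-b(x')\leq d(x',y')=\max_{\varphi\in K_x}|\log\varphi(y')-\log\varphi(x')|.
\]
Set $F_1:=\{\varphi\in K_x\mid\varphi(y)=2\}$ and $F_2:=\{\psi\in K_x\mid\psi(y)=1/2\}$.
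The directional derivative of a maximum over a compact family is the maximum of the derivatives of those members that attain it.
Hence, for all $v,w\in V$,
\[
Db(y)w-Db(x)v\leq\max\Big\{\max_{\varphi\in F_1}\big(\tfrac12\varphi(w)-\varphi(v)\big),\ \max_{\psi\in F_2}\big(\psi(v)-2\psi(w)\big)\Big\},
\]
where an empty $F_i$ is omitted.
The sets $F_1,F_2$ are convex and weak$^*$ compact.
By the Hahn--Banach theorem, $(Db(x),Db(y))$ is a convex combination of a pair $(\varphi,\varphi/2)$ with $\varphi\in F_1$ and a pair $(-\psi,-2\psi)$ with $\psi\in F_2$.
Since $Db(x)$ is extreme, it is a pair of the first kind if $\varphi'\in\mathcal E_1'$, and of the second kind if $\varphi'\in\mathcal E_2'$.
As $f(y)=2f(x)$, this means
\[
\varphi'\circ Df(y)=\varphi'\circ Df(x)\ \ (\varphi'\in\mathcal E_1'),\qquad
\varphi'\circ Df(y)=4\varphi'\circ Df(x)\ \ (\varphi'\in\mathcal E_2').
\]
So the operator $Q:=(Df(x)^{-1}Df(y)-I)/3$ satisfies $\varphi\circ Q=0$ for $\varphi\in\mathcal E_1$ and $\varphi\circ Q=\varphi$ for $\varphi\in\mathcal E_2$.
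It follows that $Q$ and $I-Q$ are positive projections.
We obtain an order direct sum $V=V_1\oplus V_2$, where $V_1$ is the annihilator of $\mathcal E_2$ and $V_2$ is that of $\mathcal E_1$.
In the same way we obtain $V'=V_1'\oplus V_2'$.

For every $x$, the operator $Df(x)$ restricts to an order isomorphism $V_1\to V_1'$, and $-Df(x)$ restricts to an order isomorphism $V_2\to V_2'$.
Integrating $Df$ and $D(f^{-1})$ along segments, we see that $f(x_1+x_2)=f_1(x_1)+f_2(x_2)$, where $f_1$ and $f_1^{-1}$ preserve the order and $f_2$ and $f_2^{-1}$ reverse it.
The identities $Db(x)x=\pm1$ give $f_1(tx_1)=tf_1(x_1)$ and $f_2(tx_2)=t^{-1}f_2(x_2)$.
Thus $f_2$ is gauge-reversing, and $f_1$ is linear by the theorem of Noll and Sch\"affer.
\end{proof}

\begin{remark}\label{r}
The hypotheses of Theorem \ref{main} cannot be relaxed in the obvious ways.
Separability is needed in (ii).
Indeed, a bijection that satisfies the conclusion preserves lengths in both directions and is therefore an isometry, whereas Ishiki \cite{I} constructed a locally isometric bijection between Banach spaces that is not an isometry.

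Calabi and Hartman \cite{CH} showed that continuity of the structure is not enough, even for Riemannian surfaces.
Spirals show that the Dini condition is the exact threshold.
Let $\omega$ be a bounded continuous concave nondecreasing function with $\omega(0)=0$ and $\int_0^1\omega(t)t^{-1}dt=\infty$.
Set $\theta(t):=\int_1^t\omega(\tau)\tau^{-1}d\tau$ and $s(z):=e^{i\theta(|z|)}z$ for $z\in\mathbb C$, with $s(0)=0$.
The norms
\[
\|v\|_z:=|Ds(z)v|=\big|v+i\omega(|z|)\,z\operatorname{Re}(\bar zv)/|z|^2\big|,\qquad\|v\|_0:=|v|,
\]
have modulus of continuity $O(\omega)$.
The mapping $s$ preserves the lengths of paths that avoid $0$, so it is an isometry onto the Euclidean plane.
It is not differentiable at $0$.

In infinite dimensions, it is not even enough that $F$ be $C^\infty$ off the zero section.
Let $X$ be the real Banach space of complex null sequences, with unit vectors $e_n$.
Take a $C^\infty$ even convex function $\Phi$ with $\Phi=0$ on $[-1/2,1/2]$ and $\Phi(1)=1$, and equip $X$ with the equivalent norm
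\[
\|w\|:=\inf\Big\{t>0\ \Big|\ \sum\nolimits_n\Phi(|w_n|/t)\leq1\Big\}.
\]
Near each $w\neq0$, this norm is a $C^\infty$ function of finitely many coordinates.
Choose $C^\infty$ functions $\theta_n$ that equal $\pi$ near $0$, vanish on $[1/n,\infty)$, and satisfy $|t\theta_n'(t)|\leq1/(2n)$.
Set $s_n(z):=e^{i\theta_n(|z|)}z$, so that $\big||Ds_n(z)v|-|v|\big|\leq|v|/(2n)$.
Then $F(x,v):=\|(Ds_n(x_n)v_n)_n\|$ is a Finsler structure on $X$, and it is $C^\infty$ where $v\neq0$.

The bijection $f(x):=(s_n(x_n))_n$ and its inverse send $C^1$ paths to $C^1$ paths, because the velocities of a $C^1$ path form a compact set and so have uniformly small tails.
Lengths are preserved, so $f$ is an isometry from $(X,F)$ onto $(X,\|\cdot\|)$.
For each $n$ we have $f(te_n)=-te_n$ for small $t$, while $f(e_n/n)=e_n/n$.
Hence $f$ is not Fr\'echet differentiable at $0$.
This explains why our regularity conditions are uniform over the unit sphere.
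\end{remark}

\begin{thebibliography}{99}

\bibitem{B} F. Brickell, On the differentiability of affine and projective transformations, \emph{Proc. Amer. Math. Soc.} \textbf{16} (1965), 567--574.

\bibitem{CH} E. Calabi and P. Hartman, On the smoothness of isometries, \emph{Duke Math. J.} \textbf{37} (1970), 741--750.

\bibitem{DH} S. Deng and Z. Hou, The group of isometries of a Finsler space, \emph{Pacific J. Math.} \textbf{207} (2002), 149--155.

\bibitem{F} T. Figiel, On nonlinear isometric embeddings of normed linear spaces, \emph{Bull. Acad. Polon. Sci. S\'er. Sci. Math. Astronom. Phys.} \textbf{16} (1968), 185--188.

\bibitem{FSV} T. Figiel, P. \v{S}emrl and J. V\"ais\"al\"a, Isometries of normed spaces, \emph{Colloq. Math.} \textbf{92} (2002), 153--154.

\bibitem{GJR} I. Garrido, J. A. Jaramillo and Y. C. Rangel, Algebras of differentiable functions on Riemannian manifolds, \emph{Bull. Lond. Math. Soc.} \textbf{41} (2009), 993--1001.

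\bibitem{G} J. Gevirtz, Injectivity in Banach spaces and the Mazur--Ulam theorem on isometries, \emph{Trans. Amer. Math. Soc.} \textbf{274} (1982), 307--318.

\bibitem{HM} O. Hatori and L. Moln\'ar, Isometries of the unitary groups and Thompson isometries of the spaces of invertible positive elements in C$^*$-algebras, \emph{J. Math. Anal. Appl.} \textbf{409} (2014), 158--167.

\bibitem{I} Y. Ishiki, A counterexample to Scottish Book Problem 155, arXiv:2609.29665.

\bibitem{JJS} J. A. Jaramillo, M. Jim\'enez-Sevilla and L. S\'anchez-Gonz\'alez, Characterization of a Banach--Finsler manifold in terms of the algebras of smooth functions, \emph{Proc. Amer. Math. Soc.} \textbf{142} (2014), 1075--1087; arXiv:1108.5403.

\bibitem{LRW} B. Lemmens, M. Roelands and M. Wortel, Hilbert and Thompson isometries on cones in JB-algebras, \emph{Math. Z.} \textbf{292} (2019), 1511--1547.

\bibitem{MT} V. S. Matveev and M. Troyanov, The Myers--Steenrod theorem for Finsler manifolds of low regularity, \emph{Proc. Amer. Math. Soc.} \textbf{145} (2017), 2699--2712; arXiv:1605.03850.

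\bibitem{Mo} M. Mori, On the Scottish Book Problem 155 by Mazur and Sternbach, arXiv preprint, 2023.

\bibitem{MS} S. B. Myers and N. E. Steenrod, The group of isometries of a Riemannian manifold, \emph{Ann. of Math.} (2) \textbf{40} (1939), 400--416.

\bibitem{NS} W. Noll and J. J. Sch\"affer, Orders, gauge, and distance in faceless linear cones; with examples relevant to continuum mechanics and relativity, \emph{Arch. Rational Mech. Anal.} \textbf{66} (1977), 345--377.

\bibitem{N} R. D. Nussbaum, Finsler structures for the part metric and Hilbert's projective metric and applications to ordinary differential equations, \emph{Differential Integral Equations} \textbf{7} (1994), 1649--1707.

\bibitem{P} R. S. Palais, Lusternik--Schnirelman theory on Banach manifolds, \emph{Topology} \textbf{5} (1966), 115--132.

\bibitem{Sc} J. J. Sch\"affer, Orders, gauge, and distance in faceless linear cones. II. Gauge-preserving bijections are cone-isomorphisms, \emph{Arch. Rational Mech. Anal.} \textbf{67} (1978), 305--313.

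\bibitem{Va} J. V\"ais\"al\"a, A proof of the Mazur--Ulam theorem, \emph{Amer. Math. Monthly} \textbf{110} (2003), 633--635.

\bibitem{Ve} I. A. Vestfrid, Affine properties and injectivity of quasi-isometries, \emph{Israel J. Math.} \textbf{141} (2004), 185--210.

\bibitem{W} C. Walsh, Gauge-reversing maps on cones, and Hilbert and Thompson isometries, \emph{Geom. Topol.} \textbf{22} (2018), 55--104.

\end{thebibliography}

\end{document}
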